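\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\sL}{\mathcal L}
\newcommand{\E}{\mathscr E}
\newcommand{\dd}{\mathbf d}
\newcommand{\rr}{\mathsf r}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The exact homogenization rate at the critical jump index]
{The exact rate of stochastic homogenization for long-range random walks with critical jump index and integrable conductances}
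\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random walk on $\Z^d$, $d\ge1$, that jumps from $x$ to $y$ at rate $w_{x,y}|x-y|^{-d-2}$. The conductances are independent with mean one, and they may vanish or be unbounded. When they are copies of an arbitrary random variable $W\ge0$ with mean one, we prove that the $L^2$-error between the resolvent at scale $k$ and its Brownian limit is almost surely of exact order
$$\frac{1+\Ee[W\log_+(W\wedge k)]}{\log k}.$$
Thus the rate is $(\log k)^{-1}$ if and only if $\Ee[W\log_+W]<\infty$. When this moment is infinite, we identify the leading term of the error, including its constant. The upper bound needs only stochastic domination by $W$. For $d\ge3$ we also obtain two-sided rates without domination.

\medskip
\noindent\textbf{Keywords:} stochastic homogenization; random conductance model; critical jump index; degenerate conductances; $L\log L$ condition

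\medskip
\noindent\textbf{MSC 2020:} 60K37; 35B27; 60J27.
\end{abstract}

\maketitle

\section{Introduction and main results}

Stochastic homogenization asks when an operator with random coefficients can be replaced on large scales by a deterministic one, and how large the resulting error is. For local operators the qualitative theory goes back to \cite{Ko,PV}, and sharp error estimates can be found in \cite{AKM,GO}. For conductance models with jump rates of order $|x-y|^{-d-\alpha}$, the limit is Brownian when $\alpha>2$, see \cite{BCKW}, and stable when $\alpha<2$, in which case polynomial rates were proved in \cite{CCKW1}. For periodic non-local operators we refer to \cite{CCKW2,KNW}.

The critical index $\alpha=2$ has been studied in two recent papers. Both assume that the conductances are independent, have mean one, and are bounded above and below by positive constants. Chen, Gu and Wang \cite[Theorem 1.1]{CGW} proved that for $d>3$ and a dense class of smooth data the scaled resolvents converge almost surely at the rate $(\log k)^{-\frac12+\frac1{2(d-2)}+\varepsilon}$. Bou-Rabee and Dario \cite[Theorem 1.1]{BD} proved the rate $(\log k)^{-1/2}$ for the heat equation in all dimensions. They expect the rate $(\log k)^{-1}$ in that setting, and they point out a scaling obstruction to anything faster. In this paper we remove both ellipticity bounds and determine the rate for every law with finite mean.

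Let $E$ be the set of unordered pairs $e=\{x,y\}$ of distinct points of $\Z^d$, called edges. We study the operator
$$\sL^\w f(x)=\sum_{y\ne x}(f(y)-f(x))\frac{w_{x,y}(\w)}{|x-y|^{d+2}}$$
under the following condition.

\smallskip
\noindent{\bf Assumption (H)}: {\it The random variables $\{w_e:e\in E\}$ satisfy:
\begin{itemize}
\item[(i)] they are independent and non-negative, and $\Ee[w_e]=1$ for all $e$;
\item[(ii)] there is an integrable $W\ge0$ with $\Pp(w_e>t)\le\Pp(W>t)$ for all $e\in E$ and $t\ge 0$.
\end{itemize}}

\noindent For identically distributed conductances, (ii) follows from (i). Assumption (H) implies that
\begin{equation}\label{e:p}
\inf_{e\in E}\Pp(w_e\ge p)\ge p\quad\text{for some }p\in(0,1/2].
\end{equation}
Indeed, if $\Ee(W-t)_+\le1/4$, then $3/4\le\Ee[w_e\wedge t]\le1/2+t\,\Pp(w_e\ge1/2)$. By {\bf Assumption (H$'$)} we mean the weaker hypothesis consisting of (i) and \eqref{e:p}.

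As in \cite{CGW}, $\sL^\w$ is the generator of the Dirichlet form $\sum_{\{x,y\}\in E}(f(x)-f(y))^2w_{x,y}|x-y|^{-d-2}$, whose domain consists of all $f\in\ell^2(\Z^d)$ with finite energy. For $k\ge2$ the scaled operator
$$\sL^{(k),\w}f(x):=\frac{k^{-d}}{\log k}\sum_{y\in k^{-1}\Z^d,\,y\ne x}(f(y)-f(x))\frac{w_{kx,ky}(\w)}{|x-y|^{d+2}}$$
acts on $L^2(k^{-1}\Z^d;\mu^{(k)})$, where $\mu^{(k)}$ gives mass $k^{-d}$ to each point. The limit operator is
$$\bar\sL:=a_0\Delta,\qquad a_0:=\frac{|\mathbb S^{d-1}|}{2d}=\lim_{k\to\infty}\frac1{2d\log k}\sum_{0<|z|\le k}|z|^{-d}.$$
Let $I_k:L^2(k^{-1}\Z^d;\mu^{(k)})\to L^2(\R^d)$ extend a function as a constant on each cell $z+(0,k^{-1}]^d$. Its adjoint $I_k^*$ takes cell averages. Put
$$R^{(k),\w}_\lambda:=I_k(\lambda-\sL^{(k),\w})^{-1}I_k^*,\qquad\bar R_\lambda:=(\lambda-\bar\sL)^{-1}.$$
For $f\in C_c^1(\R^d)$ one may use point values instead of cell averages, as \cite{CGW} does; this changes $R_\lambda^{(k),\w}f$ by $O(k^{-1})$ in $L^2$. Finally, let $\|f\|_*:=\|(1+|x|)^{d+1}f\|_{L^2(\R^d)}$ and
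\begin{equation}\label{e:delta}
\delta_k:=\frac{1+\Ee\big[W\min\{\log k,\ \beta^{-1}\log_+W\}\big]}{\log k},\qquad\beta:=\min\{2d,d+2\}.
\end{equation}
By dominated convergence, $\delta_k\to0$. Our main result is the following.

\begin{theorem}\label{T1}
Let $d\ge1$ and $\lambda>0$, and suppose that {\bf Assumption (H)} holds.
\begin{itemize}
\item[(i)] There are a constant $C$ and an almost surely finite $k_0(\w)$ such that for all $k\ge k_0(\w)$ and all $f$ with $\|f\|_*<\infty$,
\begin{equation}\label{e:main}
\|R_\lambda^{(k),\w}f-\bar R_\lambda f\|_{L^2(\R^d)}\le C\delta_k\|f\|_*.
\end{equation}
If $\Ee[W\log_+W]<\infty$, then $\delta_k\asymp(\log k)^{-1}$, and this order is attained by some Schwartz function $f$.
\item[(ii)] Suppose that every $w_e$ has the law of $W$. For every non-zero $f\in L^2(\R^d)$ with compact support there is $c(f)>0$ such that almost surely, for all large $k$,
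\begin{equation}\label{e:lower}
\|R_\lambda^{(k),\w}f-\bar R_\lambda f\|_{L^2(\R^d)}\ge c(f)\delta_k.
\end{equation}
In particular, the error is $O((\log k)^{-1})$ if and only if $\Ee[W\log_+W]<\infty$.
\item[(iii)] Suppose that every $w_e$ has the law of $W$ and that $\Ee[W\log_+W]=\infty$. Then almost surely
$$\lim_{k\to\infty}\ \sup_{\|f\|_*\le1}\big\|\delta_k^{-1}\big(R_\lambda^{(k),\w}f-\bar R_\lambda f\big)+\bar\sL\bar R_\lambda^2f\big\|_{L^2(\R^d)}=0.$$
\end{itemize}
\end{theorem}

For $d\ge3$ the domination is not needed. For $z\in\Z^d\setminus\{0\}$ define
$$\rho(z):=\begin{cases}|z|/\log(2|z|),&d=1,\\ \log\log(16|z|),&d=2,\\1,&d\ge3,\end{cases}\qquad\Theta(z):=\frac{|z|^{d+2}}{\rho(z)},$$
and let
$$\Lambda_k:=1+\sum_{0<|z|\le k}\frac1{|z|^{d}}\sup_{x\in\Z^d}\Ee\bigg[\frac{w_{x,x+z}^2}{w_{x,x+z}+\Theta(z)}\bigg].$$

\begin{theorem}\label{T2}
Let $d\ge3$ and $\lambda>0$, and suppose that {\bf Assumption (H$'$)} holds. Then \eqref{e:main} holds with $\Lambda_k/\log k$ in place of $\delta_k$. If for each $z$ the law of $w_{x,x+z}$ does not depend on $x$, then so does \eqref{e:lower}.
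\end{theorem}

\begin{corollary}\label{C}
Let $d\ge1$, and suppose that {\bf Assumption (H)} holds. For every Schwartz function $f$ and every $t_0>0$ there is $C$ such that almost surely, for all large $k$,
$$\sup_{0\le t\le t_0}\big\|I_ke^{t\sL^{(k),\w}}I_k^*f-e^{t\bar\sL}f\big\|_{L^2(\R^d)}\le C\delta_k.$$
\end{corollary}

Some comments are in order.
\begin{itemize}
\item[(i)] For bounded $W$, Theorem \ref{T1} improves \cite[Theorem 1.1]{CGW} to the rate $(\log k)^{-1}$ in all dimensions and for non-smooth data. Corollary \ref{C} then gives, in almost sure form, the rate expected in \cite{BD}. This rate is not universal, however. If $\Pp(W>t)\asymp t^{-1}(\log t)^{-1-a}$ for large $t$, then $\delta_k\asymp(\log k)^{-a}$ for $0<a<1$, and $\delta_k\asymp\log\log k/\log k$ for $a=1$. The behavior of the law near zero has no influence on the order of the error.

\item[(ii)] The $L\log L$ condition arises as follows. In the network with $w\equiv1$, the effective resistance between $0$ and $z$ is of order $\rho(z)$. An edge with $w_{0,z}\gg\Theta(z)=|z|^{\beta+o(1)}$ is therefore a short circuit, and it contributes much less than its conductance suggests. So the value $w$ is lost to the effective diffusivity on all scales below $w^{1/\beta}$. Summing over these scales gives \eqref{e:delta}.

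\item[(iii)] We use no correctors. We first place the averaged resolvent between the resolvents of two deterministic networks. One bound uses a trial function in the spirit of Beran \cite{Be}. The other uses a replacement argument of Lindeberg type that starts from the longest edges, and this order is what makes a lower ellipticity bound unnecessary. We then bound the fluctuations by the Efron--Stein inequality; variance bounds of this kind are standard for random networks, see \cite{BR,GO}. For $d\le2$ we also need Widman's hole-filling argument \cite{Wi}, with cut-off functions that vary only on well-chosen shells, as in Bella and Sch\"affner \cite{BS}. For $d\le2$ without domination, we obtain rates only for the averaged resolvent (Proposition \ref{P:mean}).
\end{itemize}

Section \ref{S2} contains a localization estimate and Poincar\'e-type inequalities. Section \ref{S3} treats the averaged resolvent, and Section \ref{S4} the fluctuations around it. The main results are proved in Section \ref{S5}.

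\section{Localization and Poincar\'e-type inequalities}\label{S2}

The constants $c,C>0$ may change from line to line. They may depend on $d$, $\lambda$, $p$ and the law of $W$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $\ell^2(\Z^d)$, and $\|\cdot\|$ also for operator norms. Distances to sets are taken in the norm $|\cdot|_\infty$. Let $U^t:=\{x\in\Z^d:\dist(x,U)\le t\}$, $B_R(z):=(z+(-R,R]^d)\cap\Z^d$ and $B_R:=B_R(0)$. A number is \emph{dyadic} if it belongs to $\{1,2,4,\dots\}$, and a \emph{dyadic cube} of side $s$ is a set $(sy+(0,s]^d)\cap\Z^d$ with $y\in\Z^d$ and $s$ dyadic. The mean of $u$ over a finite set $Q$ is denoted by $u_Q$.

For an edge $e=\{x,y\}$, oriented in any way, put
$$|e|:=|x-y|,\qquad J_e:=|e|^{-d-2},\qquad\dd_e:=\I_{\{x\}}-\I_{\{y\}},\qquad\nabla_eu:=u(x)-u(y),$$
and define $|e|_\infty$, $\rho(e)$, $\Theta(e)$ through $x-y$ as well. A \emph{network} is a family $b=(b_e)_{e\in E}$ of non-negative numbers with $\sum_{e\ni x}b_e<\infty$ for all $x$. Our model is the network $wJ=(w_eJ_e)$. Given a mass $m>0$, let
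$$\E_b(u):=\sum_eb_e(\nabla_eu)^2,\qquad\E_{b,m}(u):=\E_b(u)+m\|u\|^2,$$
and let $G_b$ be the resolvent with parameter $m$, so that
\begin{equation}\label{e:var}
\langle f,G_bf\rangle=\sup_{u\in\ell^2(\Z^d)}\{2\langle f,u\rangle-\E_{b,m}(u)\}=\sup_{u\ne0}\frac{\langle f,u\rangle^2}{\E_{b,m}(u)}.
\end{equation}
As a quadratic form, $G_b$ is non-increasing in $b$. The operator $T_b:=mG_b$ satisfies $0\le T_b\le1$ and is a contraction in the supremum norm. After rescaling space,
\begin{equation}\label{e:scale}
\lambda(\lambda-\sL^{(k),\w})^{-1}=T_{wJ}\quad\text{with}\quad m=\lambda k^{-2}\log k.
\end{equation}

Let $\rr_b(e):=\langle\dd_e,G_b\dd_e\rangle$ be the effective resistance across $e$. Adding $s\ge0$ to $b_e$ is a perturbation of rank one, and hence
\begin{equation}\label{e:rank}
G_b-G_{b+s\I_e}=\frac{s}{1+s\rr_b(e)}\,G_b\dd_e\otimes G_b\dd_e,\qquad G_{b+s\I_e}\dd_e=\frac{G_b\dd_e}{1+s\rr_b(e)}.
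\end{equation}
If $u=G_bf$ and either $\chi$ or $1-\chi$ has finite support, then testing the equation with $\chi^2u$ gives
\begin{equation}\label{e:ims}
\E_{b,m}(\chi u)=\langle f,\chi^2u\rangle+\sum_{e=\{x,y\}}b_e(\nabla_e\chi)^2u(x)u(y).
\end{equation}
We will use Chebyshev's association inequality: a non-decreasing and a non-increasing function of one real random variable are negatively correlated. A random network is called \emph{admissible} if its entries are independent and $\Ee b_e\le J_e$ for all $e$.

\begin{proposition}[Localization]\label{P:loc}
Let $b$ be admissible, let $f$ be deterministic and supported in a finite set $S$, and let $\chi:=1\wedge(\dist(\cdot,S)/t)$ with $t\ge2$. Then
\begin{equation}\label{e:agmon}
\Ee\,\E_{b,m}(\chi G_bf)\le C\,\frac{\log t}{t^2}\,\Ee\|G_bf\|^2.
\end{equation}
If $b'$ is admissible and agrees with $b$ on all edges contained in $S^{2t}$, then
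\begin{equation}\label{e:loc}
\Ee\|(T_b-T_{b'})f\|^2\le C\,\frac{\log t}{mt^2}\,\|f\|^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $u=G_bf$ and $e=\{x,y\}$. The maximum principle gives $G_b(x,y)\le G_b(x,x)\wedge G_b(y,y)$, that is, $G_b\dd_e(x)\ge0\ge G_b\dd_e(y)$. By \eqref{e:rank}, as $b_e$ increases the values $u(x)$ and $u(y)$ move towards each other without crossing. So $u(x)^2\vee u(y)^2$ is non-increasing in $b_e$. Conditioning on the other edges and using the association inequality, we get
$$\Ee[b_e|u(x)u(y)|]\le J_e\,\Ee[u(x)^2+u(y)^2].$$
Since $\chi f=0$ and $\sum_{e\ni x}J_e(\nabla_e\chi)^2\le Ct^{-2}\log t$, \eqref{e:agmon} follows from \eqref{e:ims}.

Next, let $b^0$ be the restriction of $b$ to the edges contained in $S^{2t}$. Put $u=G_{b^0}f$ and $v=(1-\chi)u$. Using $v$ in \eqref{e:var} gives
$$\langle f,(G_{b^0}-G_b)f\rangle\le\E_{b^0,m}(\chi u)+\E_{b-b^0}(v).$$
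The edges contributing to the last term have length at least $t$ and are independent of $v$. By \eqref{e:agmon} for $b^0$, the right side therefore has mean at most $Ct^{-2}(\log t)m^{-2}\|f\|^2$. Since $0\le T_{b^0}-T_b\le1$, we have $\|(T_{b^0}-T_b)f\|^2\le\langle f,(T_{b^0}-T_b)f\rangle$. The same argument applies to $b'$, with the same $b^0$, and \eqref{e:loc} follows.
\end{proof}

For dyadic $s$ and $U\subset\Z^d$, set
$$D_s(u;U):=s^{-d-2}\sum_{x\in U}\sum_{|z|_\infty\le s}(u(x+z)-u(x))^2.$$
If $s'\le s$ is dyadic and $Q$ is a dyadic cube of side $s$, then plainly
\begin{equation}\label{e:elem}
D_{s'}\le s^{d+2}D_s,\qquad\sum_{Q}(u-u_Q)^2\le s^2D_s(u;Q),\qquad\sum_{s/2<|e|_\infty\le s}J_e(\nabla_eu)^2\le CD_s(u;\Z^d).
\end{equation}
Call an edge \emph{open} in $b$ if $b_e\ge pJ_e$. For $0<|x-y|_\infty\le s$, an \emph{$s$-detour} from $x$ to $y$ is a path $x,z,y$ with $2s<|z-x|_\infty\le3s$. There are at least $2s^d$ such detours. They are edge-disjoint, and their edges satisfy $s<|e|_\infty\le4s$. For dyadic $s_0$, we say that $b$ is \emph{$s_0$-regular} if, for all dyadic $s\ge s_0$ and all such $x,y$, at least $p^2s^d$ of the $s$-detours consist of open edges.

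\begin{proposition}[Poincar\'e-type inequalities]\label{P:poi}
If $b$ is $s_0$-regular, then for all dyadic $s\ge s_0$, all $U\subset\Z^d$ and all $u$,
\begin{align}
D_s(u;U)&\le\frac{C}{1+\log(s/s_0)}\sum_{e\cap U^{2s}\ne\emptyset,\ |e|_\infty\le4s}b_e(\nabla_eu)^2,\label{e:poi}\\
\E_J(u)&\le Cs_0^{d+2}\E_b(u).\label{e:coer}
\end{align}
\end{proposition}

\begin{proof}
Average the inequality $(u(x)-u(y))^2\le2(u(x)-u(z))^2+2(u(z)-u(y))^2$ over the open $s$-detours. A given edge is used by at most $Cs^d$ pairs $(x,y)$, so
\begin{equation}\label{e:one}
D_s(u;U)\le C\sum_{e\cap U^s\ne\emptyset,\ s<|e|_\infty\le4s}b_e(\nabla_eu)^2.
\end{equation}
Summing over $s\ge s_0$ and using \eqref{e:elem} gives \eqref{e:coer}.

Now let $s'\le s$ be dyadic and $q=s/s'$. Write a vector $z$ with $|z|_\infty\le s$ as $z_1+\dots+z_q$, where $z_i=\lfloor iz/q\rfloor-\lfloor(i-1)z/q\rfloor$ coordinatewise. Then $|z_i|_\infty\le s'$ and $|z-qz_i|_\infty<q$, so a given value of $z_i$ comes from at most $(2q)^d$ vectors $z$. The Cauchy--Schwarz inequality yields $D_s(u;U)\le2^dD_{s'}(u;U^s)$. Apply \eqref{e:one} at scale $s'$, and sum over the dyadic $s'\in[s_0,s]$. Each edge is counted at most twice, and \eqref{e:poi} follows.
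\end{proof}

\section{Convergence rates of the averaged resolvents}\label{S3}

In this section {\bf Assumption (H$'$)} holds, $d\ge1$, and $m=\lambda k^{-2}\log k$. A translation invariant network $b_{x,x+z}=b(z)$ has the symbol $\psi_b(\theta):=\sum_{z\ne0}b(z)(1-\cos z\cdot\theta)$, $\theta\in[-\pi,\pi]^d$. Recall that $\sum_{0<|z|\le r}|z|^{-d}=2da_0\log r+O(1)$ for $r\ge1$. Splitting the sum at $|z|=1/|\theta|$ gives
\begin{equation}\label{e:psi}
\psi_J(\theta)=a_0|\theta|^2\log(1/|\theta|)+O(|\theta|^2),\qquad\psi_J(\theta)\asymp|\theta|^2\big(1+\log_+(1/|\theta|)\big).
\end{equation}
It follows that
\begin{equation}\label{e:res}
\rr_J(e)\le C\rho(e)\quad\text{for all }e,\qquad\rr_J(e)\ge c\rho(e)\quad\text{if }|e|\le k.
\end{equation}
Indeed, $\rr_J(\{0,z\})=2(2\pi)^{-d}\int(1-\cos z\cdot\theta)(m+\psi_J(\theta))^{-1}d\theta$. Decompose the integral into the shells $2^{-i-1}\pi<|\theta|_\infty\le2^{-i}\pi$, $i\ge0$. The shells with $2^i>|z|$ contribute at most $C|z|^{2-d}/\log(2|z|)$ in total. A shell with $2^i\le|z|$ contributes at most $C2^{i(2-d)}/(i+1)$. If $|z|\le k$, it also contributes at least $c2^{i(2-d)}/(i+1)$, because on it $m\le C\psi_J$ and the mean of $1-\cos z\cdot\theta$ is bounded below. Summation gives \eqref{e:res}.

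For $t>0$ put $h_e(t):=\Ee[w_e^2/(w_e+t)]=1-\Ee[w_et/(w_e+t)]$.

\begin{proposition}[Effective conductances]\label{P:sand}
There are constants $C_0,C_1,r_0\ge1$, independent of $k$, such that
$$G_{b^+}\le\Ee G_{wJ}\le G_{b^-}$$
as quadratic forms, where
\begin{align*}
b^-_e&:=J_e\,\I_{\{|e|_\infty>r_0\}}\,\frac{1-h_e(\Theta(e)/C_0)}{1+C_1|e|^{-d}},\\
b_e^+&:=J_e\Big(1-\I_{\{|e|\le k\}}\big(h_e(C_0\Theta(e))-\Theta(e)^{-1}\big)_+\Big).
\end{align*}
\end{proposition}

\begin{proof}
For $g>0$ let $\varphi_g(s):=sg/(s+g)$. This function is concave and $1$-Lipschitz on $[0,\infty)$, and $\Ee\varphi_g(w_eJ_e)=J_e(1-h_e(g/J_e))$. Both parts of the proof work for all large $C_0$.

(1) \emph{The lower bound.} For $|e|\le k$ let $\phi_e:=G_J\dd_e/\rr_J(e)$. Then $\nabla_e\phi_e=1$, and by \eqref{e:res},
$$\E_{J,m}(\phi_e)=1/\rr_J(e)\le g_e:=C_0\Theta(e)J_e.$$
Let $\xi_e$ be a bounded centered function of $w_e$, with $\xi_e=0$ for $|e|>k$. For a deterministic $v$ of finite support, put
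$$u:=v+\sum_{|e|\le k}\xi_e(\nabla_ev)\phi_e.$$
For any edge $e'$ we have $\nabla_{e'}u=(1+\xi_{e'})\nabla_{e'}v+\sum_{e\ne e'}\xi_e\nabla_ev\,\nabla_{e'}\phi_e$. The terms of the last sum are centered, mutually independent, and independent of $w_{e'}$. Hence all cross terms have mean zero, and
$$\Ee\,\E_{wJ,m}(u)\le m\|v\|^2+\sum_e(\nabla_ev)^2\,\Ee\big[w_eJ_e(1+\xi_e)^2+g_e\xi_e^2\big].$$
For $\xi_e=0$ the last expectation is $J_e$. For $1+\xi_e=(w_eJ_e+g_e)^{-1}/\Ee[(w_eJ_e+g_e)^{-1}]$ it equals
$$\frac{\Ee\varphi_{g_e}(w_eJ_e)}{\Ee[g_e/(w_eJ_e+g_e)]}\le\Big(1+\frac{J_e}{g_e}\Big)\Ee\varphi_{g_e}(w_eJ_e)\le J_e\big(1-h_e(C_0\Theta(e))+\Theta(e)^{-1}\big),$$
by Jensen's inequality. Taking the better choice on each edge gives $\Ee\,\E_{wJ,m}(u)\le\E_{b^+,m}(v)$. Since $\Ee u=v$, \eqref{e:var} yields $\Ee\langle f,G_{wJ}f\rangle\ge2\langle f,v\rangle-\E_{b^+,m}(v)$. Now take the supremum over $v$.

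(2) \emph{The upper bound.} By \eqref{e:loc} we may set $w_e=1$ on the edges not contained in a large box, and let the box grow at the end. By Jensen's inequality this does not decrease $b^-$. So we may assume that only finitely many $w_e$ are random.

We use the following replacement rule. If $b$ is a fixed network with $\rr_b(e)\le1/g$ and $\zeta\ge0$ is random, then
\begin{equation}\label{e:repl}
\Ee G_{b+\zeta\I_e}\le G_{b+\bar\zeta\I_e},\qquad\bar\zeta:=\Ee\varphi_g(\zeta).
\end{equation}
This follows from \eqref{e:rank}, since $\Ee[\zeta/(1+\zeta\rr_b(e))]\ge\bar\zeta\ge\bar\zeta/(1+\bar\zeta\rr_b(e))$.

Let $\mathcal G$ be the $\sigma$-field generated by the variables $w_e\I_{\{w_e>2/p\}}$, and let $w^*_e:=\Ee[w_e\mid\mathcal G]$. The $w_e^*$ are independent. Since $\Pp(p\le w_e\le2/p)\ge p/2$, we have $w_e^*\ge p^2/2$. Put $\theta_e:=(1+C_1|e|^{-d})^{-1}$, where $C_1=C_1(d,p)$ is fixed below, and choose $r_0$ so that $\theta_e\ge1/2$ for $|e|_\infty>r_0$.

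Condition on $\mathcal G$, which preserves independence, and delete the edges with $|e|_\infty\le r_0$. Go through the remaining random edges in order of non-increasing $|e|_\infty$, and replace $w_eJ_e$ by $\theta_ew_e^*J_e$. We claim that no step decreases the conditional mean of the resolvent. If $w_e>2/p$, then $w_e=w_e^*$, and we only lower a conductance. Suppose that $w_e\le2/p$. At this stage every strictly longer edge $e'$ has conductance at least $p^2J_{e'}/4$. The $|e|_\infty$-detours then show that, with $e$ deleted, the resistance across $e$ is at most $1/g:=C(d,p)|e|^2$. For a suitable $C_1$ we have $w_eJ_e/g\le C_1|e|^{-d}$, so that $\varphi_g(w_eJ_e)\ge\theta_ew_eJ_e$. The claim follows from \eqref{e:repl}. Thus
$$\Ee G_{wJ}\le\Ee G_{b^*},\qquad b_e^*:=\theta_ew_e^*J_e\I_{\{|e|_\infty>r_0\}}.$$

The network $b^*$ dominates the deterministic network $b^\circ_e:=\frac14p^2J_e\I_{\{|e|_\infty>r_0\}}$. The network $J\I_{\{|e|_\infty>r_0\}}$ is $s_0$-regular for dyadic $s_0\ge r_0$. So \eqref{e:coer} and \eqref{e:res} give $\rr_{b^\circ}(e)\le C_0\rho(e)$. Keeping $b^\circ$ in place, apply \eqref{e:repl} to $\zeta=b_e^*-b_e^\circ$ with $g=1/(C_0\rho(e))=\Theta(e)J_e/C_0$, one edge at a time. We arrive at a deterministic network whose conductance on an edge with $|e|_\infty>r_0$ is at least
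$$b_e^\circ+\Ee\varphi_g(b^*_e-b_e^\circ)\ge\Ee\varphi_g(b_e^*)\ge\theta_e\Ee\varphi_g(w_e^*J_e)\ge\theta_e\Ee\varphi_g(w_eJ_e)=b_e^-.$$
Here we used in turn the Lipschitz bound, concavity, and the conditional Jensen inequality.
\end{proof}

\begin{proposition}\label{P:mean}
Let $\mathcal R_k:=\Ee R_\lambda^{(k),\w}$, an operator on $L^2(\R^d)$. The following hold for large $k$.
\begin{itemize}
\item[(i)] $\|\mathcal R_k-\bar R_\lambda\|\le C\Lambda_k/\log k$. Moreover, there is a Schwartz function $f$, independent of $k$, with $\|(\mathcal R_k-\bar R_\lambda)f\|_{L^2}\ge c/\log k$.
\item[(ii)] If the law of $w_{x,x+z}$ does not depend on $x$, then $\|(\mathcal R_k-\bar R_\lambda)f\|_{L^2}\ge c(f)\Lambda_k/\log k$ for each non-zero $f\in L^2(\R^d)$ with compact support.
\item[(iii)] Under {\bf Assumption (H)}, $\Lambda_k\le C\delta_k\log k$. If all $w_e$ have the law of $W$, then $\Lambda_k\asymp\delta_k\log k$. If in addition $\Ee[W\log_+W]=\infty$, then $\delta_k^{-1}(\mathcal R_k-\bar R_\lambda)\to-\bar\sL\bar R_\lambda^2$ in operator norm.
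\end{itemize}
\end{proposition}

\begin{proof}
We begin with a translation invariant network $b$ such that $cJ\I_{\{|e|_\infty>r_0\}}\le b\le J$. The networks $b^\pm$ satisfy these bounds, by \eqref{e:p}. By \eqref{e:coer}, $\psi_b\asymp\psi_J$. Put
$$\Psi_b(\xi):=\frac{k^2}{\log k}\psi_b(\xi/k),\qquad M_b:=\frac{\I_{[-\pi k,\pi k]^d}}{\lambda+\Psi_b},\qquad\bar M(\xi):=\frac1{\lambda+a_0|\xi|^2},$$
and let $A_b:=\sum_{0<|z|\le k}(J-b)(z)\,z\otimes z$. By \eqref{e:psi} and Taylor's formula,
\begin{align}
(\log k)\big(a_0|\xi|^2-\Psi_b(\xi)\big)&=a_0|\xi|^2\log|\xi|+O(|\xi|^2)+k^2\psi_{J-b}(\xi/k),\label{e:sym}\\
-C|\xi|^4\le k^2\psi_{J-b}(\xi/k)&-\tfrac12\,\xi\cdot A_b\xi\le C.\label{e:tay}
\end{align}
For $|\xi|\le\sqrt k$ we have $M_b\le C\bar M$ and $M_b-\bar M=M_b\bar M(a_0|\xi|^2-\Psi_b)$. For $|\xi|>\sqrt k$ both multipliers are $O(k^{-1}\log k)$. Hence
\begin{equation}\label{e:Mup}
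|M_b(\xi)-\bar M(\xi)|\le\frac{C(1+\tr A_b)}{(1+|\xi|)\log k}+Ck^{-1/2},\qquad\xi\in\R^d.
\end{equation}
Fix $\xi_0$ so large that the first two terms on the right of \eqref{e:sym} add up to at least $1$ on $\mathcal A:=\{\xi_0\le|\xi|\le2\xi_0\}$. Since $\psi_{J-b}\ge0$, \eqref{e:tay} gives
\begin{equation}\label{e:Mlow}
M_b(\xi)-\bar M(\xi)\ge\frac{c(1+\xi\cdot A_b\xi)}{\log k},\qquad\xi\in\mathcal A.
\end{equation}

Next let $\mathsf M$ be a Fourier multiplier on $k^{-1}\Z^d$ whose symbol $M$, extended by zero outside $[-\pi k,\pi k]^d$, satisfies $0\le M\le M_b$. Let $M(D)$ be the multiplier on $\R^d$ with the same symbol. Then
\begin{equation}\label{e:shannon}
\|I_k\mathsf MI_k^*-M(D)\|\le Ck^{-1/2}.
\end{equation}
To see this, let $S_k$ be the isometric extension from $k^{-1}\Z^d$ to functions with spectrum in $[-\pi k,\pi k]^d$, so that $M(D)=S_k\mathsf MS_k^*$. Both $I_k$ and $S_k$ are isometries, and Plancherel's formula gives
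$$\|(I_k-S_k)u\|_{L^2}^2=\frac2{(2\pi)^{d}}\int|\widehat{S_ku}(\xi)|^2\int_{(0,1]^d}\big(1-\cos(x\cdot\xi/k)\big)\,dx\,d\xi.$$
Therefore $\|(I_k-S_k)\mathsf M\|\le Ck^{-1}\sup_\xi|\xi|M_b(\xi)\le Ck^{-1}\sqrt{\log k}$, which implies \eqref{e:shannon}.

(i) Take $b(z):=\inf_xb^-_{x,x+z}$. Since $h_e(t/C_0)\le C_0h_e(t)$, we have $1+\tr A_b\le C\Lambda_k$. Proposition \ref{P:sand} and \eqref{e:shannon} give
$$M_J(D)-Ck^{-1/2}\le\mathcal R_k\le M_b(D)+Ck^{-1/2}.$$
The norm bound follows from \eqref{e:Mup}. For the second claim, test the left inequality with a non-zero Schwartz function with spectrum in $\mathcal A$, and use \eqref{e:Mlow}.

(ii) Now $b^\pm$ are translation invariant, and $\Ee(\lambda-\sL^{(k),\w})^{-1}$ is a multiplier whose symbol satisfies $M_{b^+}\le M\le M_{b^-}$. The function $\hat f$ is analytic, so it is non-zero almost everywhere, and the matrix $\int_{\mathcal A}|\hat f|^2\,\xi\otimes\xi\,d\xi$ is positive definite. By \eqref{e:Mlow},
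$$\|\hat f\|_{L^2}\|(M-\bar M)\hat f\|_{L^2}\ge\int_{\mathcal A}(M-\bar M)|\hat f|^2\,d\xi\ge c(f)\frac{1+\tr A_{b^+}}{\log k}.$$
Since $h_e(C_0t)\ge h_e(t)/C_0$ and $\sum_z|z|^{-d}\Theta(z)^{-1}<\infty$, we have $1+\tr A_{b^+}\ge c\Lambda_k$. We conclude by \eqref{e:shannon}.

(iii) For fixed $a,\gamma>0$, uniformly in $w\ge0$ and $k$,
$$\sum_{0<|z|\le k}\frac1{|z|^d}\,\frac{w}{w+a|z|^\gamma}=2da_0\min\{\log k,\gamma^{-1}\log_+w\}+O(1).$$
Indeed, the second factor differs from $\I_{\{|z|^\gamma\le w\}}$ by at most $C\min\{w|z|^{-\gamma},|z|^\gamma/w\}$. Also, $c_\varepsilon|z|^{\beta-\varepsilon}\le\Theta(z)\le C_\varepsilon|z|^{\beta+\varepsilon}$ for every $\varepsilon>0$. Hence, for all $a,\varepsilon>0$,
\begin{equation}\label{e:sum}
\bigg|\sum_{0<|z|\le k}\frac1{|z|^d}\,\Ee\Big[\frac{W^2}{W+a\Theta(z)}\Big]-2da_0\delta_k\log k\bigg|\le\varepsilon\delta_k\log k+C_{a,\varepsilon}.
\end{equation}
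Since $w\mapsto w^2/(w+t)$ is increasing, this proves both claims about $\Lambda_k$.

Finally, suppose that all $w_e$ have the law of $W$ and $\Ee[W\log_+W]=\infty$. Then $\delta_k\log k\to\infty$. By the symmetries of the lattice, $A_{b^\pm}$ are scalar matrices, and by \eqref{e:sum} their traces are $(2da_0+o(1))\delta_k\log k$. So \eqref{e:sym} and \eqref{e:tay} give
$$\delta_k^{-1}(M_{b^\pm}-\bar M)\longrightarrow a_0|\xi|^2\bar M^2$$
locally uniformly, and by \eqref{e:Mup} uniformly on $\R^d$. The same holds for $M$, which lies between $M_{b^+}$ and $M_{b^-}$. The limit is the symbol of $-\bar\sL\bar R_\lambda^2$, and \eqref{e:shannon} completes the proof.
\end{proof}

\section{Fluctuation estimates}\label{S4}

We now show that the resolvent is close to its mean. In low dimensions a single long edge can have a macroscopic effect, which is the reason for the second term below.

\begin{proposition}\label{P:fluct}
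Suppose that either $d\ge3$ and {\bf Assumption (H$'$)} holds, or $d\le2$ and {\bf Assumption (H)} holds. There are constants $C$ and $\alpha_2$ with the following property. For all large $j$, with $N:=2^j$, for all $m\in[\frac12\lambda jN^{-2},4\lambda jN^{-2}]$ and all $z\in\Z^d$,
$$\Ee\big\|(T_{wJ}-\Ee T_{wJ})\I_{B_N(z)}\big\|\le Cj^{-3}+C\frac{(\log j)^3}{j}\,\tau_j.$$
Here $\tau_j:=0$ if $d\ge3$, while for $d\le2$,
$$\tau_j:=\int_{w_-}^{w_+}\Pp(W>t)\,dt,\qquad w_\pm:=N^{2d}j^{\pm\alpha_2}.$$
\end{proposition}

\begin{proof}
The assumptions are preserved by translations, so we take $z=0$. We will repeatedly use that $\Ee\|X-\Ee X\|\le\Ee\|Y-\Ee Y\|+2\Ee\|X-Y\|$ for random operators $X,Y$. The proof has six steps, and for $d\ge3$ it ends with the third.

\smallskip
{\bf Step 1: Reduction to a finite matrix.} Choose dyadic numbers
$$s_0\asymp j^2,\qquad s_1\asymp Nj^{-3},\qquad L\asymp Nj^{3d+3}.$$
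Let $\tilde b_e:=w_eJ_e$ if $e\subset B_L$, and $\tilde b_e:=J_e$ otherwise. Let $\Omega_j$ be the event that $\tilde b$ is $s_0$-regular and remains so after the deletion of any one edge. For given $(s,x,y)$, the $s$-detours are open independently, each with probability at least $p^2$. Only $O(L^{2d+1})$ triples $(s,x,y)$ involve a random edge. Chernoff's bound therefore gives $\Pp(\Omega_j^c)\le Ce^{-cj^2}$. All quantities that we estimate on $\Omega_j$ are bounded by a power of $N$, so the contribution of $\Omega_j^c$ to expectations is negligible, and we omit it. Note that for $s\ge\sqrt N$ the prefactor in \eqref{e:poi} is at most $C/j$.

Let $\Pi$ be the orthogonal projection onto the functions that vanish outside $B_L$ and are constant on dyadic cubes of side $s_1$. For a union $U$ of such cubes, put $\Pi_U:=\Pi\I_U$. For any network, $\E_b(T_bf)\le m\|f\|^2$. So on $\Omega_j$, \eqref{e:elem} and \eqref{e:poi} give
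$$\|(\I_{B_N}-\Pi_{B_N})T_{wJ}\|+\|(\I_{B_L}-\Pi)T_{\tilde b}\|\le C(s_1^2m/j)^{1/2}\le Cj^{-3}.$$
For the first term we used that only edges contained in $B_L$ enter \eqref{e:poi}.

The range of $\Pi_{B_N}$ has dimension $O(j^{3d})$. Apply Proposition \ref{P:loc}, with $S=B_N$ and $t=L/4$, to an orthonormal basis of this range. Bounding operator norms by Hilbert--Schmidt norms, we get
$$\Ee\|(T_{wJ}-T_{\tilde b})\Pi_{B_N}\|+\Ee\|\I_{B_L^c}T_{\tilde b}\Pi_{B_N}\|\le Cj^{3d/2}N/L\le Cj^{-3}.$$
Together with the self-adjointness of $T_{wJ}$, these bounds give
\begin{equation}\label{e:red}
\Ee\|T_{wJ}\I_{B_N}-\Pi T_{\tilde b}\Pi_{B_N}\|\le Cj^{-3}.
\end{equation}

\smallskip
{\bf Step 2: A variance bound.} Let $b$ be an admissible network that equals $J$ on the edges not contained in $B_L$, and in which every open edge of $\tilde b$ is open. Let $f$ be deterministic with $|f|\le\I_{B_L}$. Denote by $b^e$ the network $b$ with $e$ deleted, and put
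$$u:=T_bf,\qquad u^e:=T_{b^e}f,\qquad\mathcal I_e:=\frac{(\nabla_eu^e)^2}{m\,\rr_{b^e}(e)}.$$
By \eqref{e:var},
\begin{equation}\label{e:infl}
\mathcal I_e\le m^{-1}\E_{b^e,m}(v)\quad\text{for every $v\in\ell^2(\Z^d)$ with }\nabla_ev=\nabla_eu^e.
\end{equation}
Taking $v=u^e$ shows that $\mathcal I_e\le|B_L|$. By \eqref{e:rank},
$$0\le\langle f,u^e-u\rangle\le\min\{m^{-1}b_e(\nabla_eu^e)^2,\ \mathcal I_e\}.$$
The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\operatorname{Var}X\le\sum_e\Ee(X-X_e)^2$, if $X$ is a square integrable function of finitely many independent variables $b_e$ and $X_e$ does not depend on $b_e$. Hence, summing over the random edges,
$$\operatorname{Var}\langle f,u\rangle\le\frac1m\sum_eJ_e\,\Ee[(\nabla_eu^e)^2\mathcal I_e]\le\frac2m\,\Ee\sum_eJ_e\big(1+2J_e\rr_{b^e}(e)\big)^2(\nabla_eu)^2\mathcal I_e.$$
For the second inequality we restricted to the event $\{b_e\le2J_e\}$, which is independent of $b^e$ and has probability at least $1/2$, and used \eqref{e:rank}. On $\Omega_j$, \eqref{e:coer} gives $J_e\rr_{b^e}(e)\le Cj^{2d+4}$ and $\E_J(u)\le Cj^{2d+4}m|B_L|$. Therefore
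$$\operatorname{Var}\langle f,T_bf\rangle\le Cj^{6d+12}|B_L|\,\Ee\max_e\mathcal I_e+C,$$
where the maximum is over the random edges of $b$. By polarization, this bounds the variances of the entries of $\Pi T_b\Pi$ in the basis $\{s_1^{-d/2}\I_Q\}$. The size of this basis and the ratios $L/N$, $N/s_1$ are at most fixed powers of $j$. So there is $\alpha_0=\alpha_0(d)$ such that
\begin{equation}\label{e:crit}
\sup_{|f|\le\I_{B_L}}\Ee\max_e\mathcal I_e\le j^{-\alpha_0}N^d\quad\Longrightarrow\quad\Ee\|\Pi(T_b-\Ee T_b)\Pi\|\le Cj^{-3}.
\end{equation}

\smallskip
{\bf Step 3: The case $d\ge3$.} Take $b=\tilde b$. Let $S\supset e$ be finite. Since $|u^e|\le1$, \eqref{e:ims} and \eqref{e:infl} with $v=\I_Su^e$ give
\begin{equation}\label{e:cap}
\mathcal I_e\le|S|+m^{-1}\E_b(\I_S).
\end{equation}
Call an edge strong if $b_e>N^{1/4}$. The mean number of strong edges at a vertex is at most $CN^{-1/4}$. If the cluster of strong edges at $x$ has more than $n$ vertices, then it contains a tree grown from $x$ by adding $n$ edges one at a time. This has probability at most $n!(CN^{-1/4})^n$. We take $n=4d+8$.

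Next let $\pi(x):=\sum_{e\ni x}b_e\I_{\{b_e\le N^{1/4}\}}$. Since $\exp(s)\le1+2s$ on $[0,1]$, independence gives $\Ee\exp(N^{-1/4}\pi(x))\le C$. Also $\pi(x)\le C$ for $x\notin B_L$. So, outside an event of probability $CN^{-1}$, all clusters have at most $n$ vertices and $\pi\le N^{1/2}$ everywhere. Then \eqref{e:cap}, with $S$ the union of the clusters of the endpoints of $e$, gives $\mathcal I_e\le CN^{5/2}$. Thus
$$\Ee\max_e\mathcal I_e\le CN^{5/2}+C|B_L|N^{-1}\le j^{-\alpha_0}N^d$$
for large $j$. By \eqref{e:crit} and \eqref{e:red}, the proposition holds for $d\ge3$.

\smallskip
{\bf Step 4: Short edges for $d\le2$.} From now on $d\le2$. Let $\alpha_1\ge4$ be a constant to be fixed in this step, and put
$$n:=\lceil\alpha_1\log_2j\rceil,\qquad\ell:=8^{-3n}N.$$
Call $e$ \emph{long} if $|e|_\infty>\ell$, and \emph{short} otherwise. On the long edges contained in $B_L$ define
$$b'_e:=(w_e\wedge w_-)J_e,\qquad b''_e:=\Ee b'_e,$$
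and let $b'=b''=\tilde b$ on all other edges. Whatever the value of $\alpha_2$, Assumption (H) gives $J_e/2\le b''_e\le J_e$ on long edges when $j$ is large. So $b'$ and $b''$ are networks of the kind considered in Step 2. We verify the hypothesis of \eqref{e:crit} for $b''$, whose random edges are all short.

Consider the $n$ scales $R=8^{-i}N$, $n<i\le2n$. Call $R$ \emph{good} for a center $z\in\ell\Z^d$ if
$$\sum_{e\text{ short},\ e\subset B_{4R}(z)\setminus B_R(z)}b''_e|e|^2\le KjR^d.$$
For fixed $z$ these events are independent, and by Markov's inequality each fails with probability at most $C(d)/K$. Fix $K=K(d)\ge1$ with $2^n(C(d)/K)^{n/2}\le8^{-(3d+1)n}$. There are $O((L/\ell)^d)$ centers in $B_{2L}$. Hence, outside an event of probability $C(L/N)^d8^{-n}$, each of them has at least $n/2$ good scales. Assume that this holds and that $\Omega_j$ occurs.

Fix a short edge $e_0\subset B_L$ and a center $z$ with $e_0\subset B_{2\ell}(z)$. In (a)--(c) below, all boxes other than $B_L$ are centered at $z$. Let $b$ be $b''$ with $e_0$ deleted, let $u:=T_bf$, and let
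$$\mathcal E(R):=\sum_{e\cap B_R\ne\emptyset}b_e(\nabla_eu)^2.$$
The constants in this step do not depend on $\alpha_1$, although the required size of $j$ does.

\emph{(a) A cut-off function.} Let $R$ be good, $q:=R/\ell\in[j^{12},8^{2n}]$, and $v:=u-u_{B_{4R}}$. Call the dyadic cubes $Q\subset B_{4R}$ of side $\ell$ cells, and put $\mathcal D:=\ell^{2-d}j^{-1}\mathcal E(8R)$. By \eqref{e:poi} and the Poincar\'e inequality on the grid of cells,
\begin{equation}\label{e:cells}
\sum_{Q\sim Q'}(v_Q-v_{Q'})^2\le C\ell^{2-d}D_{2\ell}(u;B_{4R})\le C\mathcal D,\qquad\sum_Qv_Q^2\le Cq^2\mathcal D,
\end{equation}
where $Q\sim Q'$ means that the cells are adjacent. Using \eqref{e:elem} and \eqref{e:poi} inside the cells, we obtain
\begin{equation}\label{e:l2}
\sum_{B_{4R}}v^2\le CR^2j^{-1}\mathcal E(8R).
\end{equation}
Telescoping over the dyadic subcubes that contain a given point, with the nearest-neighbor Poincar\'e inequality in each, gives $\max_Q(v-v_Q)^2\le C\ell^{2-d}j^2D_1(u;Q)$. Since $D_1\le s_0^{d+2}D_{s_0}$ and $s_0^{d+2}\le Cj^8$, \eqref{e:poi} yields
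\begin{equation}\label{e:incell}
\sum_Q\max_Q(v-v_Q)^2\le Cj^{11}\mathcal D\le Cq\mathcal D.
\end{equation}
Consider the layers $\Sigma_l:=B_{2R+l\ell}\setminus B_{2R+(l-1)\ell}$, $0\le l\le q+1$. For $d=1$ a layer consists of two cells. For $d=2$ it is a cycle of $\asymp q$ cells, so that
$$\max_{Q\subset\Sigma_l}v_Q^2\le\frac Cq\sum_{Q\subset\Sigma_l}v_Q^2+Cq\sum_{Q\sim Q'\text{ in }\Sigma_l}(v_Q-v_{Q'})^2.$$
In both cases \eqref{e:cells} and \eqref{e:incell} give $\sum_l\max_{\Sigma_l}v^2\le Cq^{3-d}\mathcal D$. Hence, for at least $q/2$ indices $l\in\{1,\dots,q\}$,
\begin{equation}\label{e:shell}
v^2\le CR^{2-d}j^{-1}\mathcal E(8R)\quad\text{on }\Sigma_{l-1}\cup\Sigma_l\cup\Sigma_{l+1}.
\end{equation}
Let $\eta$ be the average over these $l$ of the functions $(1-\dist(\cdot,B_{2R+(l-1)\ell})/\ell)_+$. Then $\I_{B_{2R}}\le\eta\le\I_{B_{3R}}$, and $\eta$ is $(2/R)$-Lipschitz. A short edge with $\nabla_e\eta\ne0$ lies in one of the sets in \eqref{e:shell}, and hence in $B_{4R}\setminus B_R$.

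Orient every edge $e=\{x,y\}$ so that $\eta(x)\ge\eta(y)$. Since $R$ is good, \eqref{e:shell} gives the first of the following bounds. The second follows from \eqref{e:l2} and $\sum_{e\ni x,\,e\text{ long}}J_e(\nabla_e\eta)^2\le CnR^{-2}$:
\begin{equation}\label{e:cut}
\sum_{e\text{ short}}b_ev(x)^2(\nabla_e\eta)^2\le C\mathcal E(8R),\qquad\sum_{e\text{ long}}b_ev(x)^2(\nabla_e\eta)^2\le C\frac nj\,\mathcal E(8R).
\end{equation}

\emph{(b) Hole filling.} Put $H:=\mathcal E(8R)-\mathcal E(R)$. We test the equation for $u$ with $\eta v$:
$$\sum_eb_e\nabla_eu\,\nabla_e(\eta v)=m\langle f-u,\eta v\rangle,\qquad\nabla_e(\eta v)=\eta(y)\nabla_eu+v(x)\nabla_e\eta.$$
Since $|f-u|\le2$, the Cauchy--Schwarz inequality, \eqref{e:l2} and \eqref{e:cut} give
$$\sum_{e\subset B_{2R}}b_e(\nabla_eu)^2\le C\big(H\mathcal E(8R)\big)^{1/2}+C(n/j)^{1/2}\mathcal E(8R)+CmR^{1+d/2}\big(\mathcal E(8R)/j\big)^{1/2}.$$
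The remaining edges in $\mathcal E(R)$ join some $x\in B_R$ to some $y\notin B_{2R}$, and they are long. For $x'\in B_{3R/2}\setminus B_R$, the edge $\{x',y\}$ is long and is counted in $H$, and $b_{x,y}\le Cb_{x',y}$. Average the inequality
$$(u(x)-u(y))^2\le3v(x)^2+3v(x')^2+3(u(x')-u(y))^2$$
over $x'$. By \eqref{e:l2}, the remaining edges contribute at most $CH+Cj^{-1}\mathcal E(8R)$. Young's inequality now gives, for large $j$,
$$\mathcal E(R)\le C\big(\mathcal E(8R)-\mathcal E(R)\big)+\tfrac12\mathcal E(8R)+Cm^2R^{d+2}/j.$$
Thus there is $\gamma<1$, independent of $\alpha_1$, such that at every good scale
\begin{equation}\label{e:hole}
\mathcal E(R)\le\gamma\,\mathcal E(8R)+CmN^d8^{-n}.
\end{equation}

\emph{(c) Iteration.} The function $\mathcal E$ is non-decreasing and at most $m|B_L|$. Let $R$ be the smallest good scale. Iterating \eqref{e:hole} over the other good scales gives $\mathcal E(8R)\le Cm|B_L|(\gamma^{n/2}+8^{-n})$. Use in \eqref{e:infl} the function $\eta v$ belonging to the scale $R$. By \eqref{e:l2} and \eqref{e:cut},
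$$\mathcal I_{e_0}\le m^{-1}\E_{b,m}(\eta v)\le Cm^{-1}\mathcal E(8R).$$
On the exceptional event we use $\mathcal I_e\le|B_L|$. Altogether,
$$\Ee\max_e\mathcal I_e\le C(L/N)^{2d}N^d(\gamma^{n/2}+8^{-n}).$$
We fix $\alpha_1$ so large that this is at most $j^{-\alpha_0}N^d$ for large $j$. Then \eqref{e:crit} gives
\begin{equation}\label{e:short}
\Ee\|\Pi(T_{b''}-\Ee T_{b''})\Pi\|\le Cj^{-3}.
\end{equation}

\smallskip
{\bf Step 5: The truncated long edges.} Condition on the short edges. This fixes $b''$, and we may assume that $b''$ is $s_0$-regular, since this event contains $\Omega_j$. Put
$$Y:=\sum_e(b'_e-b''_e)\,G_{b''}^{1/2}\dd_e\otimes G_{b''}^{1/2}\dd_e.$$
If $\|Y\|\le1/2$, then $G_{b'}=G_{b''}^{1/2}(1+Y)^{-1}G_{b''}^{1/2}$, so $\|T_{b'}-T_{b''}\|\le2\|Y\|$. For $\|Y\|>1/2$ the last bound is trivial. By \eqref{e:coer} and \eqref{e:res}, $J_e\rr_{b''}(e)\le Cj^9|e|^{-2d}$ for $e\subset B_L$. The summands of $Y$ are conditionally independent and centered, and $\Ee(w_e\wedge w_-)^2\le w_-$. So the conditional mean of the squared Hilbert--Schmidt norm of $Y$ is at most
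$$\sum_{e\text{ long},\ e\subset B_L}w_-J_e^2\,\rr_{b''}(e)^2\le Cj^{18}w_-L^d\ell^{-3d}=Cj^{18-\alpha_2}(L/N)^d(N/\ell)^{3d}.$$
The ratios $L/N$ and $N/\ell$ are at most fixed powers of $j$. We fix $\alpha_2$ so large that the right side is $O(j^{-6})$ and that $|B_L|^2/w_+=O(j^{-3})$. Then
\begin{equation}\label{e:medium}
\Ee\|T_{b'}-T_{b''}\|\le Cj^{-3}.
\end{equation}

\smallskip
{\bf Step 6: The large conductances on long edges.} Let $\Omega'$ be the event that $w_e\le w_+$ for all $e\subset B_L$. By Markov's inequality, $1-\Pp(\Omega')\le Cj^{-3}$. On $\Omega'$ we have $0\le\tilde b_e-b'_e\le J_eV_e$, where $V_e:=(w_e\wedge w_+-w_-)_+$. The variable $V_e$ is non-decreasing in $w_e$, and $\Ee V_e\le\tau_j$. The resolvent identity reads
$$T_{b'}-T_{\tilde b}=m\sum_{e\text{ long}}(\tilde b_e-b'_e)\,G_{\tilde b}\dd_e\otimes G_{b'}\dd_e.$$
For a union $U\subset B_L$ of dyadic cubes of side $N$, define
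$$\sigma_e(U)^2:=m\sum_{b\in\{\tilde b,b'\}}\Ee\|\Pi_UG_b\dd_e\|^2.$$
By \eqref{e:rank}, the norms $\|\Pi_UG_b\dd_e\|$ are non-increasing in $w_e$. The association inequality and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{e:win}
\Ee\big[\I_{\Omega'}\|\Pi_U(T_{b'}-T_{\tilde b})\Pi_{B_N}\|\big]\le\tau_j\sum_{e\text{ long}}J_e\,\sigma_e(U)\,\sigma_e(B_N).
\end{equation}
For $N\le t\le L$, say that $e$ is \emph{$t$-remote} from $U$ if $\dist(e,U)\ge t$ or $|e|_\infty\ge t$. We claim that
\begin{equation}\label{e:trace}
\sum_{e\text{ long}}J_e\sigma_e(U)^2\le C\frac{|U|}{N^d}\frac{(\log j)^2}j,\qquad\sum_{\substack{e\text{ long}\\t\text{-remote from }U}}J_e\sigma_e(U)^2\le C\frac{|U|}{N^d}\frac{(\log j)^2}j\,\frac{N^2}{t^2}.
\end{equation}

To prove this, let $b\in\{\tilde b,b'\}$, and let $g$ run through the Haar basis of the range of $\Pi_U$, so that $\|\Pi_UG_b\dd_e\|^2=\sum_g(\nabla_eG_bg)^2$. The basis consists of the normalized indicators of the cubes of side $N$ and, for each dyadic cube in $U$ of side $s\in(s_1,N]$, of $2^d-1$ functions of mean zero supported in that cube. For the latter, \eqref{e:var}, \eqref{e:elem} and \eqref{e:poi} give $\langle g,T_bg\rangle\le C(s/N)^2$ on $\Omega_j$. Since $d\le2$, it follows that
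\begin{equation}\label{e:haar}
\sum_g\Ee\langle g,T_bg\rangle\le C|U|N^{-d}\log j.
\end{equation}
There are $O(\log j)$ dyadic scales in $(\ell,N]$, and $\sum_{|e|_\infty>N}J_e(\nabla_ev)^2\le CN^{-2}\|v\|^2$. Hence \eqref{e:elem} and \eqref{e:poi} show that on $\Omega_j$, for all $v$,
\begin{equation}\label{e:long}
\sum_{e\text{ long}}J_e(\nabla_ev)^2\le C\frac{\log j}j\,\E_{b,m}(v).
\end{equation}
Take $v=G_bg$, for which $m\E_{b,m}(v)=\langle g,T_bg\rangle$. With \eqref{e:haar}, this proves the first bound in \eqref{e:trace}.

For the second bound, let $\chi:=1\wedge(\dist(\cdot,U)/t)$. On the edges with $\dist(e,U)\ge t$ we apply \eqref{e:long} to $v=\chi G_bg$, and we note that by \eqref{e:agmon},
$$m\,\Ee\,\E_{b,m}(\chi G_bg)\le C(N/t)^2\,\Ee\|T_bg\|^2\le C(N/t)^2\,\Ee\langle g,T_bg\rangle.$$
For the edges with $|e|_\infty\ge t$ we use
$$m\sum_{|e|_\infty\ge t}J_e(\nabla_eG_bg)^2\le Cmt^{-2}\|G_bg\|^2\le Cj^{-1}(N/t)^2\langle g,T_bg\rangle.$$
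Summing over $g$ completes the proof of \eqref{e:trace}.

Now split $B_L$ into $B_{8N}$ and the $O(\log j)$ sets $U_\nu:=B_{2\nu N}\setminus B_{\nu N}$, with $\nu$ dyadic and $8\le\nu<L/N$. Every edge is $(\nu N/8)$-remote from $U_\nu$ or from $B_N$. Apply the Cauchy--Schwarz inequality separately to these two classes of edges. By \eqref{e:trace}, the sum in \eqref{e:win} for $U=U_\nu$ is at most
$$C\nu^{d/2-1}j^{-1}(\log j)^2\le Cj^{-1}(\log j)^2.$$
The same bound holds for $U=B_{8N}$. Therefore
$$\Ee\|\Pi(T_{b'}-T_{\tilde b})\Pi_{B_N}\|\le Cj^{-3}+Cj^{-1}(\log j)^3\tau_j.$$
Together with \eqref{e:red}, \eqref{e:short} and \eqref{e:medium}, this proves the proposition.
\end{proof}

\section{Proofs of the main results}\label{S5}

\begin{proof}[Proof of Theorems $\ref{T1}$ and $\ref{T2}$]
Put
$$F_k:=\sup_{\|f\|_*\le1}\|(R_\lambda^{(k),\w}-\mathcal R_k)f\|_{L^2(\R^d)}.$$
Since $\delta_k\log k\ge1$ and $\Lambda_k\ge1$, all assertions of both theorems follow from Proposition \ref{P:mean} once we show that almost surely
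\begin{equation}\label{e:goal}
F_k=o(1/\log k)\quad\text{if }d\ge3,\qquad F_k=o(\delta_k)\quad\text{if }d\le2.
\end{equation}

{\bf Step 1: Uniformity in the mass.} Let $N=2^j$, and let $T(\theta)$ denote $T_{wJ}$ with mass $4\theta\lambda jN^{-2}$. For $N/2\le k<N$, the mass in \eqref{e:scale} corresponds to some $\theta\in[1/8,1]$. The Neumann series
$$T(\theta)=\theta\sum_{i\ge0}(1-\theta)^iT(1)^{i+1}$$
shows that on $[1/8,1]$ the function $X_z(\theta):=(T(\theta)-\Ee T(\theta))\I_{B_N(z)}$ is within $j^{-3}$ of an operator-valued polynomial $P$ of deterministic degree $n=O(\log j)$. A.~A.~Markov's inequality for polynomials, applied to matrix elements, gives $\sup\|P'\|\le3n^2\sup\|P\|$ on this interval. Hence $\sup\|P\|$ is at most twice the maximum of $\|P\|$ over a fixed set of $O(n^2)$ points. Applying Proposition \ref{P:fluct} at these points, we get
\begin{equation}\label{e:sup}
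\Ee\sup_{\theta\in[1/8,1]}\|X_z(\theta)\|\le Cj^{-3}(\log j)^2+Cj^{-1}(\log j)^5\tau_j.
\end{equation}
The cubes $B_N(2Ny)$, $y\in\Z^d$, tile $\Z^d$. The restriction of $I_k^*f$ to $k^{-1}B_N(2Ny)$ has norm at most $C(1+|y|)^{-d-1}\|f\|_*$. So for $N/2\le k<N$,
$$F_k\le Z_j:=C\sum_{y\in\Z^d}(1+|y|)^{-d-1}\sup_{\theta\in[1/8,1]}\|X_{2Ny}(\theta)\|,$$
and $\Ee Z_j$ also satisfies the bound \eqref{e:sup}.

\smallskip
{\bf Step 2: Summation.} If $d\ge3$, then $\sum_jj\,\Ee Z_j<\infty$. So $jZ_j\to0$ almost surely, which is \eqref{e:goal}.

Let $d\le2$, and let $\Gamma_j\ge1$ be the value of the non-decreasing sequence $\delta_k\log k$ at $k=2^{j-1}$. Consider the indices $j\in[2^i,2^{i+1})$ for large $i$, and put $t_i:=2^{2^i}$. The intervals $[2^{2dj}j^{-\alpha_2},2^{2dj}j^{\alpha_2}]$ lie in $(t_i,\infty)$, and each point belongs to at most $Ci$ of them. From this and \eqref{e:delta},
$$\sum_{2^i\le j<2^{i+1}}\tau_j\le Ci\,\Ee[W\I_{\{W>t_i\}}],\qquad\Gamma_j\ge1+c2^i\,\Ee[W\I_{\{W>t_i\}}].$$
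Therefore $\sum_{2^i\le j<2^{i+1}}(\log j)^5\tau_j/\Gamma_j\le Ci^62^{-i}$, and so $\sum_jj\,\Ee Z_j/\Gamma_j<\infty$. It follows that $jZ_j/\Gamma_j\to0$ almost surely. This proves \eqref{e:goal}.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{C}$]
We use the classical Trotter--Kato identity. Write $R=R_1^{(k),\w}$, $\bar R=\bar R_1$, $P_t=I_ke^{t\sL^{(k),\w}}I_k^*$ and $\bar P_t=e^{t\bar\sL}$, and let $g=(1-\bar\sL)^2f$. The derivative of $s\mapsto P_{t-s}R\bar P_s\bar Rg$ is $P_{t-s}(\bar R-R)\bar P_sg$. Integrating and rearranging, we obtain
$$P_tf-\bar P_tf=(R-\bar R)\bar P_t\bar Rg-P_t(R-\bar R)\bar Rg+\int_0^tP_{t-s}(R-\bar R)\bar P_sg\,ds.$$
The operators $P_t$ are contractions, and $\|\bar P_sg\|_*$ and $\|\bar P_s\bar Rg\|_*$ are bounded for $0\le s\le t_0$. Applying \eqref{e:main} to each term finishes the proof.
\end{proof}

\end{document}
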